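\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Times}{\mathbb{T}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXP}}}
\newcommand{\EXPSPACE}{\ensuremath{\mathsf{EXPSPACE}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Attr}{\mathrm{Attr}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{Emerson--Lei and Mean-Payoff Games\\ on Temporal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Emerson--Lei and Mean-Payoff Games on Temporal Graphs}
\institute{}
\maketitle

\begin{abstract}
In a temporal graph every move takes one unit of time, and the set of usable edges depends on the current time. Austin, Bose and Totzke proved that parity games on such graphs are \PSPACE-complete if the edge relation is ultimately periodic with a period given in binary.

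We extend their theorem from parity to all Boolean conditions on which vertices are visited and which are visited infinitely often, in conjunction with any number of mean-payoff constraints with time-dependent weights. This answers their question on mean-payoff games and closes the gap between \PSPACE\ and \EXP\ for temporal explorability games.

We also determine the cost of dropping the hypothesis on the period. If only existential Presburger formulae for the edges are given, then the problem is \EXPSPACE-complete, already for reachability on seven vertices where neither player ever has a choice. It is \PSPACE-complete if the number of quantified variables is bounded.
\end{abstract}

\section{Introduction}
Networks whose links follow a timetable are naturally modelled as temporal graphs, in which every edge carries the set of times at which it can be used \cite{M16}. These sets are often specified by short rules, such as arithmetic constraints on the current time. A small graph can then run for a very long time before its behaviour repeats, and one would like to analyse it without writing out the whole timetable.

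Games on graphs are the standard model for controlling a system against an adversarial environment \cite{Games}. Two players move a token, and Player~1 tries to make the resulting infinite path satisfy a specification. Typical specifications have several parts: some places must be reached or avoided, fairness assumptions must imply liveness guarantees, and several costs must stay within budget on average. The qualitative parts are expressed by generalised reachability \cite{FH10} and by Emerson--Lei conditions \cite{EL87}, which are Boolean combinations of statements that a vertex recurs. The quantitative parts are expressed by multi-dimensional mean-payoff conditions \cite{VCD15}. Emerson--Lei games are \PSPACE-complete on static graphs \cite{HD05}, so polynomial space is the best one can hope for on temporal graphs.

\paragraph{Related Work.}
Austin, Bose and Totzke \cite{ABT24} show that parity games on ultimately periodic temporal graphs are \PSPACE-complete. The period is given in binary and edge availability must be decidable in polynomial space. Their algorithm guesses what a positional strategy achieves during one period and records the largest colour seen. They ask about mean-payoff games, possibly with time-dependent rewards, for which such summaries seem hard to verify.

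Austin, Bose, Mazzocchi and Totzke \cite{ABMT25} study explorability (visiting all vertices) and generalised reachability. For edges given in existential Presburger arithmetic, and taking periods to be at most exponential, they show that the two-player problems are \PSPACE-hard and in \EXP. Exponential periods are a real restriction, because Haase \cite[Theorem~2]{H14} gives existential formulae with doubly exponential period.

The unfolding of a temporal graph is long but narrow, so the subject is close to parity games of bounded treewidth, which admit efficient parallel algorithms \cite{FS13}. Better time bounds for static games, such as the recently announced quasi-polynomial bound for mean-payoff parity games \cite{O26}, give only exponential bounds when applied to the unfolding.

Our upper bound builds on the recursive algorithm of McNaughton and Zielonka \cite{M93,Z98}, on the interleaving of strategies in mean-payoff parity games \cite{CHJ05} and multi-dimensional games \cite{VCD15}, and on the hyperplane technique of Chatterjee and Velner \cite{CV17}. Our lower bound uses the constant-width simulations of Barrington \cite{B89} and of Cai and Furst \cite{CF91}. The idea of combining such simulations with Chinese remaindering is due to G\"oller and Lohrey \cite{GL10}. G\"oller, Haase, Ouaknine and Worrell \cite{GHOW10} used it to prove \EXPSPACE-hardness of branching-time model checking for succinct one-counter automata. There a counter can be inspected on side branches of a computation. In our construction there is only one play, and time never goes back.

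\paragraph{Contributions.}
The main result, Theorem~\ref{thm:main}, keeps the hypotheses of \cite{ABT24} on the graph and keeps the \PSPACE\ bound. The winning condition may now be any Boolean condition on the sets of visited and of recurring vertices, in conjunction with any number of lower bounds on limit-inferior and limit-superior mean payoffs. This covers Rabin, Streett, Muller and mean-payoff parity games, as well as the two open problems above. The proof rests on the observation that every region removed by the recursive algorithm can be recovered from its intersection with a single point in time. All subgames that arise therefore have short descriptions.

It is natural to hope that for Presburger constraints no hypothesis on the period is needed. We disprove this and find the exact complexity (Theorem~\ref{thm:presburger}). With existential constraints and no given period, parity games and all the games above are \EXPSPACE-complete, and hence not in \PSPACE. Hardness holds for deterministic periodic graphs with seven vertices. For any fixed number of quantified variables, the hypothesis can be dropped at no cost.

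\smallskip
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:basic} treats reachability and mean payoff on succinctly described subgames. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:presburger} deals with graphs whose period is not given.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Temporal Graphs]
A \emph{temporal graph} consists of a finite set $V$ of vertices and a map $E:V^2\to2^\N$. If $t\in E(u,v)$ then $v$ is a \emph{$t$-successor} of $u$. Moving from $u$ to $v$ at time $t$ has a \emph{weight} $w(u,v,t)\in\{-W,\dots,W\}^d$, where $d,W\ge1$.

The graph is \emph{ultimately periodic}, with \emph{threshold} $T$ and \emph{period} $K\ge1$, if for all $t\ge T$ the edges and weights at times $t$ and $t+K$ agree. It is \emph{periodic} if one can take $T=0$, and \emph{finite} if all sets $E(u,v)$ are finite. It is \emph{deterministic} if every vertex has exactly one $t$-successor for every $t$.
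\end{definition}

\begin{definition}[Mean-Payoff Emerson--Lei Games]
A game is given by a temporal graph, a partition $V=V_1\uplus V_2$, an initial vertex $v_0$, sets $I,J\subseteq\{1,\dots,d\}$, and a Boolean circuit $\varphi$ that takes two subsets of $V$ as input. At time $t$, the player $i$ with $v_t\in V_i$ picks a $t$-successor $v_{t+1}$ of $v_t$. For the resulting \emph{play} $\rho=v_0v_1\dots$, let $\Occ(\rho)$ be the set of vertices that occur and $\Inf(\rho)$ the set of those that occur infinitely often. Let $w_h(\rho,\ell)$ be coordinate $h$ of the total weight of the first $\ell$ moves. Player~1 wins $\rho$ if $\varphi(\Occ(\rho),\Inf(\rho))$ holds and
\begin{equation}\label{eq:mp}
\liminf_{\ell\to\infty}\frac{w_h(\rho,\ell)}{\ell}\ge0\quad(h\in I),
\qquad
\limsup_{\ell\to\infty}\frac{w_h(\rho,\ell)}{\ell}\ge0\quad(h\in J).
\end{equation}
Otherwise Player~2 wins. \emph{Solving} the game means deciding whether Player~1 has a strategy, possibly depending on the whole history, under which she wins every play.
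\end{definition}

Other rational thresholds in \eqref{eq:mp} are obtained by scaling and shifting the weights. By adding a coordinate that is constantly zero, we assume that $J\ne\emptyset$. If $\varphi$ ignores its first argument, we write $\varphi(\Inf(\rho))$ and call the game \emph{prefix-independent}. A play then has the same winner as each of its suffixes.

We assume that the token is never stuck. Otherwise, add two sinks and move a stuck token to one of them, according to the owner of its vertex, giving weight zero to all new edges. Since $\varphi$ may refer to the sinks, this covers both usual conventions: that a stuck player loses, and that a finite play is judged by the vertices it has visited. A new edge can be tested by testing $|V|$ old ones.

\begin{example}
Player~1 owns two vertices $u,v$, with permanent loops of weights $(1,-1)$ and $(-1,1)$. At times divisible by $K$ she may change vertex, with weight $(-1,-1)$. Let $I=\{1,2\}$ and let $\varphi$ be true. She wins by spending $r$ periods in $u$ and then $r$ periods in $v$, for $r=1,2,\dots$. She loses every ultimately periodic play, because it either settles in one vertex or changes vertex with positive frequency. So the periodic strategies behind the certificates of \cite{ABT24} do not suffice here.
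\end{example}

\paragraph{Representation.}
In Sections~\ref{sec:basic} and~\ref{sec:main} the graph is ultimately periodic and $T,K,W$ are given in binary. Algorithms access $E$ and $w$ by oracle queries about times below $T+K$. \emph{Polynomial space} means space polynomial in
\[
m=|V|+|\varphi|+d+\log(T+K)+\log W .
\]
This yields membership in \PSPACE\ for every representation in which the queries themselves can be answered in polynomial space.

\paragraph{The Expansion.}
Let $\Times=\{0,\dots,T+K-1\}$. For $t\in\Times$ put $t^+=t+1$ if this is in $\Times$, and $t^+=T$ otherwise. We view the game as played on the finite graph whose \emph{positions} are $V\times\Times$, with an edge $(u,t)\to(v,t^+)$ of weight $w(u,v,t)$ whenever $t\in E(u,v)$. It has $N=|V|(T+K)$ positions, and plays may start at any of them. The \emph{slice} of a set $X$ of positions at time $t$ is $X[t]=\{v\mid(v,t)\in X\}$. Note that every infinite path visits $V\times\{T\}$.

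A \emph{subarena} is a possibly empty set $U$ of positions, each of which has a successor in $U$. When playing \emph{in $U$}, both players must stay in $U$. The \emph{attractor} $A=\Attr_i(U,X)$ is the set of positions in $U$ from which Player~$i$ can force a visit to $X$ when playing in $U$. We use the following standard facts \cite{Games}. From $A$, the visit can be forced within $N$ moves without leaving $A$. The set $U\setminus A$ is a subarena, and none of its positions owned by Player~$i$ has a successor in $A$.

We also use positional determinacy of mean-payoff games \cite{EM79,Games}.

\begin{proposition}\label{prop:mp}
Let $U$ be a subarena with one integer weight on each edge. There are a partition $U=U^+\uplus U^-$ and positional strategies $\sigma^+$ of Player~1 and $\sigma^-$ of Player~2 in $U$ with the following properties. Plays from $U^+$ that follow $\sigma^+$ stay in $U^+$ and contain only cycles of non-negative weight. Plays from $U^-$ that follow $\sigma^-$ stay in $U^-$ and contain only cycles of negative weight.
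\end{proposition}

A path decomposes into simple cycles and fewer than $N$ further edges. So if the weights have absolute value at most $B$, then the first $\ell$ moves of these plays have weight
\begin{equation}\label{eq:bounds}
\text{at least }-NB\text{ under }\sigma^+,
\qquad
\text{at most }NB-\frac{\ell-N}{N}\text{ under }\sigma^-.
\end{equation}

\section{Reachability and Mean-Payoff Games}\label{sec:basic}

A subarena is too large to be stored. We work with those that result from removing a few attractors of simple sets.

\begin{definition}[Descriptions]
A \emph{description} is a list of pairs $(i,X)$, where $i\in\{1,2\}$ and $X$ is of the form $Z\times\{T\}$ or $Z\times\Times$ with $Z\subseteq V$. A description $\delta$ denotes a subarena $\sem\delta$. The empty list denotes $V\times\Times$, and
\[
\sem{\delta\,(i,X)}=\sem\delta\setminus\Attr_i(\sem\delta,X).
\]
\end{definition}

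Each pair takes $O(|V|)$ bits. Membership in $\sem\delta$ can be tested by nesting the backward computation used for reachability games in \cite{ABT24}.

\begin{lemma}\label{lem:member}
Whether a position belongs to $\sem\delta$ is decidable in space polynomial in $m$ and the length of $\delta$.
\end{lemma}
\begin{proof}
Let $\delta=\delta'(i,X)$ and $U=\sem{\delta'}$. It suffices to decide $(v,t)\in\Attr_i(U,X)$ with polynomial workspace and recursive membership tests for $U$, since the depth of the recursion is the length of $\delta$.

Put $t_0=t$ and $t_{r+1}=t_r^+$. Let $S_r$ be the set of $u\in U[t_r]$ such that from $(u,t_r)$ Player~$i$ can force a visit to $X$ within $N-r$ moves. Then $S_N=(U\cap X)[t_N]$. For $r<N$, a vertex $u\in U[t_r]$ lies in $S_r$ exactly if
\begin{itemize}
\item $(u,t_r)\in X$, or
\item $u\in V_i$ and some $t_r$-successor of $u$ lies in $S_{r+1}$, or
\item $u\notin V_i$ and all $t_r$-successors of $u$ in $U[t_{r+1}]$ lie in $S_{r+1}$.
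\end{itemize}
We compute $S_N,\dots,S_0$ in turn and test whether $v\in S_0$. Only the counter $r$ and two consecutive sets are stored, and $t_r$ is calculated from $t$ and $r$.
\qed
\end{proof}

For $\lambda\in\N^d$, let $U=U^+_\lambda\uplus U^-_\lambda$ be the partition of Proposition~\ref{prop:mp} for the scalar weights $\lambda\cdot w$. Call $\lambda$ \emph{admissible} if its support is contained in $I\cup\{h\}$ for some $h\in J$, and \emph{small} if its entries are at most $\Lambda=(dNW)^d$. Small vectors have polynomially many bits. As in \cite{ZP96}, a long finite game determines the partition.

\begin{lemma}\label{lem:scalar}
For $U=\sem\delta$ and small $\lambda$, membership in $U^-_\lambda$ is decidable in space polynomial in $m$ and the length of $\delta$.
\end{lemma}
\begin{proof}
The scalar weights are bounded by $B=d\Lambda W$. Consider the game in $U$ that lasts $N(2NB+2)$ moves, in which Player~1 maximises and Player~2 minimises the total scalar weight. By \eqref{eq:bounds}, its value is at least $-NB$ on $U^+_\lambda$ and at most $-NB-1$ on $U^-_\lambda$. We compute the value at a given position by backward induction. As in Lemma~\ref{lem:member}, each stage concerns a single slice, so it suffices to store a counter and $2|V|$ integers with polynomially many bits. Membership in $U$ is tested by Lemma~\ref{lem:member}.
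\qed
\end{proof}

The next lemma is a form of the hyperplane argument of \cite{CV17}, proved by Blackwell's approachability method \cite{B56}. We give the proof because we need a bound that is uniform over all finite plays.

\begin{lemma}\label{lem:approach}
Let $U$ be a subarena with $U^-_\lambda=\emptyset$ for all small admissible $\lambda$, and let $h\in J$. There are a strategy $\tau_h$ of Player~1 in $U$ and a constant $b$ such that every play of $\ell$ moves that follows $\tau_h$, from any position of $U$, has weight at least $-b\ell^{3/4}$ in every coordinate of $I\cup\{h\}$.
\end{lemma}
\begin{proof}
Discard all coordinates outside $I\cup\{h\}$. We first show that $U^-_\lambda=\emptyset$ for every non-negative integer vector $\lambda$, small or not. Suppose otherwise, and let $\sigma^-$ be the strategy given by Proposition~\ref{prop:mp}. Consider the polyhedron of all real $\mu\ge0$ with $\mu\cdot w(C)\le-1$ for every simple cycle $C$ that is reachable from $U^-_\lambda$ under $\sigma^-$. It contains $\lambda$ and contains no line, so it has a vertex. By Cramer's rule, the coordinates of this vertex are quotients of determinants with a common denominator. The determinants have order at most $d$ and integer entries bounded by $NW$. Multiplying by the absolute value of the denominator gives a small integer vector $\mu$ in the polyhedron. From $U^-_\lambda$, the strategy $\sigma^-$ drives the total of $\mu\cdot w$ to $-\infty$. By \eqref{eq:bounds} we get $U^-_\lambda\subseteq U^-_\mu$, contradicting the hypothesis.

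The strategy $\tau_h$ plays in blocks $r=1,2,\dots$, where block $r$ has $r$ moves. Let $x_r$ be the total weight before block $r$, and let $\lambda_r=\max(0,-x_r)$, coordinatewise. During block $r$, Player~1 follows the strategy $\sigma^+$ for $\lambda_r\cdot w$. Let $y_r$ be the weight of this block. We have $\norm{\lambda_r}_1\le dWr^2$ and $\norm{y_r}_2^2\le dW^2r^2$, and \eqref{eq:bounds} gives $\lambda_r\cdot y_r\ge-NW\norm{\lambda_r}_1$. Since $-x_{r+1}\le\lambda_r-y_r$ coordinatewise,
\[
\norm{\lambda_{r+1}}_2^2\le\norm{\lambda_r-y_r}_2^2
\le\norm{\lambda_r}_2^2+(2N+1)dW^2r^2 .
\]
Hence $\norm{\lambda_r}_2^2\le(2N+1)dW^2r^3$. The last move of a play with $\ell\ge1$ moves lies in a block $r\le2\sqrt\ell$. Each coordinate of its weight is at least $-\norm{\lambda_r}_2-rW$, which gives the claim.
\qed
\end{proof}

\section{Emerson--Lei Games}\label{sec:main}

Until the proof of Theorem~\ref{thm:main} we assume that the game is prefix-independent. Player~1 will have to switch between strategies infinitely often, so we need to control how much weight she can lose between two switches.

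A set of finite plays is \emph{steady} if for every $\varepsilon>0$ there is a $b\ge0$ such that each of its plays, with $\ell$ moves say, has weight at least $-\varepsilon\ell-b$ in every coordinate of $I$. The set of plays with at most $N$ moves is steady, and so is the set of plays that follow a strategy $\tau_h$ from Lemma~\ref{lem:approach}. The union and the concatenation of two steady sets are steady. We add this requirement to the usual notion of a dominion \cite{JPZ08}.

\begin{definition}[Dominions]
A subset $X$ of a subarena $U$ is an \emph{$i$-dominion of $U$} if Player~$i$ has a strategy in $U$ under which all plays from $X$ stay in $X$ and are won by Player~$i$. If $i=1$, the finite prefixes of these plays must in addition form a steady set.
\end{definition}

The first part of the next lemma is what makes descriptions sufficient.

\begin{lemma}\label{lem:dominion}
Let $U$ be a subarena, $X$ an $i$-dominion of $U$, and $A=\Attr_i(U,X)$.
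\begin{enumerate}
\item $A=\Attr_i(U,X[T]\times\{T\})$. In particular, $X[T]=\emptyset$ implies $X=\emptyset$.
\item If $X'$ is a possibly empty $i$-dominion of $U\setminus A$, then $A\cup X'$ is an $i$-dominion of $U$.
\item For any set $F$ of positions, every $i$-dominion of $U\setminus\Attr_{3-i}(U,F)$ is an $i$-dominion of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) From $X$, Player~$i$ can keep the play in $X$, and every play visits $V\times\{T\}$. So $X\subseteq\Attr_i(U,X[T]\times\{T\})$. As also $X[T]\times\{T\}\subseteq X$, the two attractors agree.

(2) Player~$i$ follows the strategy for $X'$ while the play is outside $A$. Once it is in $A$, that player forces a visit to $X$ within $N$ moves and then starts the strategy for $X$. The play stays in $A\cup X'$ and has a suffix that follows one of the two given strategies, so Player~$i$ wins. If $i=1$, every prefix is a concatenation of at most three plays from fixed steady sets, apart from the move that enters $A$.

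(3) The opponent has no move into $\Attr_{3-i}(U,F)$ from the rest of $U$. The same strategy therefore produces the same plays.
\qed
\end{proof}

Algorithm~\ref{alg:solve} follows the scheme of McNaughton and Zielonka. Its arguments are a set $D\subseteq V$ and a description of a subarena $U\subseteq D\times\Times$. Player~$i$ is the one favoured by $\varphi$ if all of $D$ recurs, and the algorithm collects dominions of the other player $j$. Of all dominions found so far it remembers only one slice $Z$. In particular, later membership tests never repeat the recursive calls that discovered these dominions.

\begin{algorithm}[t]
\caption{$\textsc{Solve}(D,\delta)$, where $U=\sem\delta\subseteq D\times\Times$}\label{alg:solve}
\begin{algorithmic}[1]
\State $i\gets1$ if $\varphi(D)$ holds, and $i\gets2$ otherwise
\State $j\gets3-i$; \ $Z\gets\emptyset$
\Repeat
  \State $\delta'\gets\delta\,(j,Z\times\{T\})$; \ $Y\gets\emptyset$ \Comment{write $R=\sem{\delta'}$}
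  \ForAll{$c\in D$}
    \State $\delta_c\gets\delta'\,(i,\{c\}\times\Times)$ \Comment{write $R_c=\sem{\delta_c}$}
    \State $(Y_1,Y_2)\gets\textsc{Solve}(D\setminus\{c\},\delta_c)$
    \State \textbf{if} $Y_j\ne\emptyset$ \textbf{then} $Y\gets Y_j$ \label{line:rec}
  \EndFor
  \ForAll{small admissible $\lambda$}
    \State \textbf{if} $i=1$ and $R^-_\lambda[T]\ne\emptyset$ \textbf{then} $Y\gets R^-_\lambda[T]$ \label{line:mp}
  \EndFor
  \State $Z\gets(U[T]\setminus R[T])\cup Y$
\Until{$Y=\emptyset$}
\State \Return $(Z_1,Z_2)$, where $Z_i=R[T]$ and $Z_j=Z$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
If $U=\sem\delta\subseteq D\times\Times$, then $\textsc{Solve}(D,\delta)$ terminates and returns $(X_1[T],X_2[T])$ for a partition of $U$ into a $1$-dominion $X_1$ and a $2$-dominion $X_2$ of $U$.
\end{lemma}
\begin{proof}
We use induction on $|D|$. If $D=\emptyset$ then $U=\emptyset$ and the result is $(\emptyset,\emptyset)$. Let $D\ne\emptyset$. Since $R_c\subseteq(D\setminus\{c\})\times\Times$, the induction hypothesis applies to all recursive calls.

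\smallskip
\emph{Every set tested in lines \ref{line:rec} and \ref{line:mp} is the slice at $T$ of a $j$-dominion of $R$.}
For line~\ref{line:rec} this follows from the induction hypothesis and Lemma~\ref{lem:dominion}(3). Line~\ref{line:mp} matters only if $j=2$. The strategy $\sigma^-$ keeps every play from $R^-_\lambda$ in that set, and by \eqref{eq:bounds} the averages of $\lambda\cdot w$ have limit superior at most $-1/N$. Choose $h\in J$ such that $I\cup\{h\}$ contains the support of $\lambda$. Suppose that such a play satisfied \eqref{eq:mp}. Along a sequence of prefixes that realises the limit superior in coordinate $h$, the averages in every coordinate of $I\cup\{h\}$ would have non-negative limit inferior. So would the averages of $\lambda\cdot w$, a contradiction. Thus $R^-_\lambda$ is a $2$-dominion of $R$.

\smallskip
\emph{The main loop maintains that $Z=X[T]$ for some $j$-dominion $X$ of $U$.}
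Initially take $X=\emptyset$. Given $X$, let $A=\Attr_j(U,X)$. By Lemma~\ref{lem:dominion}(1) we have $R=U\setminus A$. At the end of the iteration $Y=X'[T]$ for a possibly empty $j$-dominion $X'$ of $R$. The new value of $Z$ is the slice of $A\cup X'$, which is a $j$-dominion of $U$ by Lemma~\ref{lem:dominion}(2). The old value is contained in $A[T]$, which is disjoint from $Y$. So $Z$ grows whenever $Y\neq\emptyset$, and the loop terminates.

\smallskip
Consider the last iteration. At its end $Z=A[T]$, and $A$ is a $j$-dominion of $U$. By Lemma~\ref{lem:dominion}(3) it remains to show that $R$ is an $i$-dominion of itself. All tested slices were empty, so by Lemma~\ref{lem:dominion}(1) the corresponding dominions are empty. By the induction hypothesis, each $R_c$ is therefore an $i$-dominion of itself, with a strategy $\sigma_c$. If $i=1$, then also $R^-_\lambda=\emptyset$ for all small admissible $\lambda$, and Lemma~\ref{lem:approach} provides strategies $\tau_h$ in $R$ for all $h\in J$.

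Let $c_1,c_2,\dots$ run cyclically through $D$, and $h_1,h_2,\dots$ through $J$. Player~$i$ plays in $R$ in rounds $r=1,2,\dots$. Round $r$ has three phases, and each phase starts its strategy with an empty history.
\begin{enumerate}
\item[(a)] While the play is in $R_{c_r}$, follow $\sigma_{c_r}$.
\item[(b)] The play is now in $\Attr_i(R,\{c_r\}\times\Times)$. Force a visit to $c_r$ within $N$ moves.
\item[(c)] If $i=2$, let one arbitrary move be made. If $i=1$, follow $\tau_{h_r}$ for at least $r$ moves, and continue until the average weight of the whole play so far is at least $-1/r$ in coordinate $h_r$.
\end{enumerate}
Phase (c) always ends, by the bound in Lemma~\ref{lem:approach}.

We check steadiness for $i=1$. Fix $\varepsilon>0$ and choose a constant $b$ that works for $\varepsilon/2$ and for all the finitely many strategies $\sigma_c$ and $\tau_h$. A completed round $r$ has at least $r$ moves, so a prefix with $\ell$ moves meets at most $\sqrt{2\ell}+1$ rounds. Its part in one round consists of a play that follows some $\sigma_c$, at most $N+1$ further moves, and a play that follows some $\tau_h$. In every coordinate of $I$ the prefix therefore has weight at least
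\[
-\frac{\varepsilon\ell}{2}-(\sqrt{2\ell}+1)\bigl(2b+(N+1)W\bigr).
\]
This is at least $-\varepsilon\ell-b'$ for a constant $b'$ independent of the prefix, as required.

Finally, consider an infinite play $\rho$ under this strategy. If some phase (a) lasts forever, then a suffix of $\rho$ follows some $\sigma_c$ in $R_c$, and Player~$i$ wins. Otherwise all rounds are completed and $\Inf(\rho)=D$. If $i=2$, then $\varphi(D)$ fails and Player~2 wins. If $i=1$, then $\varphi(D)$ holds, the constraints for $J$ hold by phase (c), and those for $I$ hold by steadiness. So Player~1 wins.
\qed
\end{proof}

\begin{lemma}\label{lem:pi}
In a prefix-independent game, every position is winning for one of the players, and this player can be computed in polynomial space.
\end{lemma}
\begin{proof}
Run $\textsc{Solve}$ on $V$ and the empty description. At most $|V|+1$ calls are nested, and all descriptions have length at most $2|V|+1$. A call stores a constant number of descriptions and subsets of $V$, and one small vector. The slices $U[T]$, $R[T]$ and $R^-_\lambda[T]$ are computed by Lemmas~\ref{lem:member} and~\ref{lem:scalar}. So polynomial space suffices.

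The sets $X_1,X_2$ of Lemma~\ref{lem:correct} are the winning regions. The attractor of $X_1$ for Player~1 is winning for her, and so equals $X_1$. By Lemma~\ref{lem:dominion}(1) we get $X_2=\sem{(1,X_1[T]\times\{T\})}$, and Lemma~\ref{lem:member} decides membership in this set.
\qed
\end{proof}

It remains to let $\varphi$ depend on the set of visited vertices. As for static generalised reachability games \cite{FH10}, we use that this set grows at most $|V|$ times.

\begin{theorem}\label{thm:main}
Mean-payoff Emerson--Lei games on ultimately periodic temporal graphs can be solved in space polynomial in $m$, with oracles for $E$ and $w$. In particular, solving them is \PSPACE-complete if $T,K,W$ are given in binary and edges and weights are computable in polynomial space.
\end{theorem}
\begin{proof}
Hardness holds already for reachability games \cite{ABT24}.

For $S\subseteq V$, let $\Gamma_S$ be the given game with $\Occ(\rho)$ replaced by $S\cup\Occ(\rho)$. We need the winner of $\Gamma_{\{v_0\}}$ from $(v_0,0)$. By downward induction on $S$ we show that every position in $S\times\Times$ has a winner in $\Gamma_S$, and we compute this winner.

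Define a game $G_S$ on the vertices $S\uplus\{\top,\bot\}$, with the same threshold and period and the same sets $I,J$. Owners, edges and weights within $S$ are unchanged. For $t\in\Times$, an edge at time $t$ from $u\in S$ to $v\notin S$ is redirected to $\top$ if Player~1 wins $\Gamma_{S\cup\{v\}}$ from $(v,t^+)$, and to $\bot$ otherwise. The two new vertices belong to Player~1 and have only permanent self-loops. All new edges have weight zero. The condition on the set $D$ of recurring vertices is
\[
\top\in D\ \lor\ \bigl(\bot\notin D\land\varphi(S,D\cap S)\bigr).
\]
A play that stays in $S$ has the same winner in $G_S$ and in $\Gamma_S$. If a play first leaves $S$ at $(v,t)$, then its winner in $\Gamma_S$ is the winner of its suffix from $(v,t)$ in $\Gamma_{S\cup\{v\}}$. A player who wins $G_S$ from a position in $S\times\Times$ thus also wins $\Gamma_S$ from there: copy the strategy until the play leaves $S$, and then switch to a winning strategy given by the induction hypothesis.

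The game $G_S$ is prefix-independent, so Lemma~\ref{lem:pi} finds the winner with polynomial workspace and queries to the edges and weights of $G_S$. Each query is answered using $E$, $w$ and at most $|V|$ recursive calls for larger sets $S\cup\{v\}$. The depth of this recursion is at most $|V|$, so the total space is polynomial.
\qed
\end{proof}

\begin{corollary}\label{cor:open}
Under the same assumptions on the representation, solving mean-payoff games with time-dependent weights, generalised reachability games and explorability games is \PSPACE-complete.
\end{corollary}
\begin{proof}
All three are special cases of Theorem~\ref{thm:main}. The last two are \PSPACE-hard by \cite{ABMT25}. For the first, take a reachability game on a finite temporal graph, which is \PSPACE-hard to solve \cite{ABT24}. Let every play end in a winning or a losing sink, and give the loops on these sinks the weights $0$ and $-1$.
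\qed
\end{proof}

\begin{remark}
By taking a product, Theorem~\ref{thm:main} extends to all $\omega$-regular conditions given by deterministic Emerson--Lei automata over $V$. Also, it is enough to be given a binary upper bound $M$ on the threshold and the period. One then takes $T=M$ and searches, in polynomial space, for a $K\le M$ such that the graph agrees at times $t$ and $t+K$ for all $M\le t<2M$. This interval contains a full true period, so the agreement extends to all $t\ge M$.
\end{remark}

\section{Presburger Constraints}\label{sec:presburger}

We now drop the assumption that a period is given. In a \emph{Presburger game}, each set $E(u,v)$ is defined by a formula $\exists y_1\dots\exists y_k.\,\psi(x,y_1,\dots,y_k)$ over $\N$, where $\psi$ is a Boolean combination of linear equations and inequalities with binary coefficients. This is the format of \cite{ABT24,ABMT25}. Each edge has a fixed weight vector, written in binary. We write $L$ for the length of the input and $k$ for the largest number of quantified variables in a formula.

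\paragraph{Upper bound.}
The following estimate uses standard facts about polyhedra \cite[Chapters~8 and~10]{S86}.

\begin{lemma}\label{lem:period}
A threshold and a period for a Presburger game can be computed in time $L^{O(k+1)}$. If the graph is finite, then no edge is available after time $2^{L^{O(1)}}$.
\end{lemma}
\begin{proof}
Let $e=k+1$. Write each $\psi$ as a positive Boolean combination of non-strict inequalities in $z=(x,y_1,\dots,y_k)$. Collect the inequalities of all formulae, together with $z\ge0$, in one system $Az\le b$. The matrix $(A\,|\,b)$ has $L^{O(e)}$ minors, each with $L^{O(1)}$ bits. Let $\Delta$ be the maximum and $K$ the product of the absolute values of the non-zero minors, and put $T=(e+1)K+1$.

Any solution $z$ of a formula $\psi$ lies in a polyhedron $P$, defined by a subsystem that includes $z\ge0$, all of whose integer points satisfy $\psi$. By the theorems of Minkowski and Carath\'eodory, $z=q+\sum_i\mu_ir_i$ with at most $e$ summands. Here $q$ is a convex combination of vertices of $P$, the $\mu_i$ are non-negative, and the $r_i\ge0$ span extreme rays of the recession cone of $P$. By Cramer's rule the entries of $q$ are at most $\Delta\le K$, and we can scale the $r_i$ so that their non-zero entries are absolute values of minors. These entries divide $K$.

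Let $p_i$ be the first entry of $r_i$. If $x\ge T$, then $\mu_ip_i>K$ for some $i$. Both $z+(K/p_i)r_i$ and $z-(K/p_i)r_i$ are then integer points of $P$, so the edge is available at times $x+K$ and $x-K$. Hence $T$ is a threshold and $K$ a period.

If $x>\Delta$, then some $p_i$ is positive, and adding multiples of $r_i$ to $z$ shows that the edge is available infinitely often. This proves the second claim.
\qed
\end{proof}

Existential Presburger arithmetic is in \NP\ \cite{H18}, so an edge can be tested at time $t$ in space polynomial in $L+\log t$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:period}, Presburger games can be solved in space $L^{O(k+1)}$. On finite graphs they can be solved in polynomial space for all $k$.

\paragraph{Lower bound.}
We simulate a machine by a sequence of permutations, and we do so twice. An exponential-space computation becomes a product of doubly exponentially many permutations. Each factor is determined, in polynomial space, by residues of the current time. That smaller computation in turn becomes a product of exponentially many permutations, each of which depends on only one residue.

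Both steps use the following version of the constructions in \cite{B89,CF91}. Permutations are applied from left to right. We have
\[
(1\,2\,3)(3\,4\,5)(1\,2\,3)^{-1}(3\,4\,5)^{-1}=(2\,3\,5),
\]
and all $3$-cycles are conjugate. So on any fixed set of at least five points we can choose, for every $3$-cycle $\gamma$, four $3$-cycles with $\gamma_0\gamma_1\gamma_2\gamma_3=\gamma$, $\gamma_2=\gamma_0^{-1}$ and $\gamma_3=\gamma_1^{-1}$.

\begin{definition}[Programs]
An \emph{instruction} is a triple $(\gamma,a,b)$ of a $3$-cycle and two strings in $\{0,1\}^s$. Its \emph{value} under a partial function $f$ on $\{0,1\}^s$ is $\gamma$ if $f(a)=b$, and the identity otherwise. A \emph{program} is a sequence of instructions, and its value is the product of their values.

The program $P_0(\gamma,a,b)$ is the single instruction $(\gamma,a,b)$. The program $P_{r+1}(\gamma,a,b)$ is the concatenation, over all $c\in\{0,1\}^s$ in lexicographic order, of
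\[
P_r(\gamma_0,a,c)\;P_r(\gamma_1,c,b)\;P_r(\gamma_2,a,c)\;P_r(\gamma_3,c,b).
\]
\end{definition}

\begin{lemma}\label{lem:program}
The program $P_r(\gamma,a,b)$ has length $2^{r(s+2)}$ and the following properties.
\begin{enumerate}
\item Its value under $f$ is $\gamma$ if $f^{2^r}(a)=b$, and the identity otherwise.
\item Its instruction number $y$, counted from $0$, is found as follows. Write $y$ in binary as $c_1e_1\dots c_re_r$, where each $c_i$ has $s$ bits and each $e_i$ has two bits. Start with $(\gamma,a,b)$. For $i=1,\dots,r$, replace the current $\gamma$ by $\gamma_{e_i}$, and put $c_i$ in place of the second string if $e_i$ is even and of the first string if $e_i$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
The length and (2) are immediate from the definition. For (1) use induction on $r$. The four programs for $c$ have product $\gamma$ if both $f^{2^r}(a)=c$ and $f^{2^r}(c)=b$. Otherwise their values cancel. At most one $c$ satisfies both conditions, and there is one exactly if $f^{2^{r+1}}(a)=b$.
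\qed
\end{proof}

Fix a deterministic one-tape Turing machine $\mathcal M$ that decides an \EXPSPACE-complete language in exponential space, and let $\alpha$ be an input of length $n$. Encode configurations cell by cell as strings of length $s=2^{n^{O(1)}}$. Let $f$ be the successor function and $a$ the initial configuration. We may assume that there is a single accepting configuration $b$ and that $f(b)=b$. Then $\mathcal M$ accepts $\alpha$ exactly if $f^{2^s}(a)=b$. Single bits of $a$ and $b$ are computable in time polynomial in $n$. Given read access to strings $u$ and $v$, one can test $f(u)=v$ in space $O(\log s)$.

Put $\nu=s(s+2)$, and let $Q>2^\nu$ be the product of the first $\nu+1$ primes. For $0\le y<Q$ define a permutation $\pi_y$ of $\{1,\dots,6\}$:
\begin{itemize}
\item for $y<2^\nu$, it is the value under $f$ of instruction $y$ of $P_s((1\,2\,3),a,b)$, where this program is built on the points $1,\dots,5$;
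\item for $y=2^\nu$, it is $(2\,6\,3)$;
\item for $y>2^\nu$, it is the identity.
\end{itemize}
Extend the sequence to all $z\in\N$ by $\pi_z=\pi_{z\bmod Q}$.

\begin{lemma}\label{lem:outer}
$\mathcal M$ accepts $\alpha$ if and only if $\pi_0\pi_1\cdots\pi_z$ maps $1$ to $6$ for some $z\in\N$.
\end{lemma}
\begin{proof}
If $\mathcal M$ accepts, then by Lemma~\ref{lem:program}(1) the first $2^\nu$ permutations take $1$ to $2$, and the next takes $2$ to $6$. If $\mathcal M$ rejects, they move $1$ within $\{1,\dots,5\}$ and return it to $1$. The remaining permutations up to $\pi_{Q-1}$ fix $1$, and then the process repeats.
\qed
\end{proof}

The \emph{residue oracle} for $z$ answers queries ``$z\bmod p=r$?'', where $p\ge1$ and $r$ are written in binary. To recover the bits of $z\bmod Q$ from it, we use the following result \cite{CDL01,HAB02}.

\begin{proposition}\label{prop:arith}
The sum and the product of a list of binary integers, and division with remainder of binary integers, are computable in logarithmic space.
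\end{proposition}

\begin{lemma}\label{lem:inner}
There is a deterministic oracle machine $\mathcal N$ that, given $\alpha$, a $3$-cycle $\gamma$ and the residue oracle for any $z$, decides whether $\pi_z=\gamma$. Its space, including the query tape, is bounded by a polynomial in $n$ that does not depend on $z$.
\end{lemma}
\begin{proof}
Let $y=z\bmod Q$. By Fermat's little theorem and the Chinese remainder theorem,
\[
y=\Bigl(\sum_{p}(z\bmod p)\,(Q/p)^{p-1}\Bigr)\bmod Q,
\]
where $p$ ranges over the first $\nu+1$ primes. These primes are at most $\nu^{O(1)}$. By Proposition~\ref{prop:arith}, the binary expansion of $y$ is therefore computable in space $O(\log\nu)$ from the list of the primes and residues. This list is not stored. Whenever one of its bits is needed, we find the relevant prime by trial division and its residue by oracle queries. As $\log\nu=n^{O(1)}$, every bit of $y$ is available in polynomial space.

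Now compare $y$ with $2^\nu$. Only the case $y<2^\nu$ needs more work. Scan $y$ as in Lemma~\ref{lem:program}(2) to obtain its instruction $(\gamma',u,v)$. Each of $u,v$ is $a$, $b$ or a factor of the binary expansion of $y$, and is represented by a pointer. Accept if $\gamma'=\gamma$ and $f(u)=v$.
\qed
\end{proof}

\begin{lemma}\label{lem:hard}
From $\alpha$ one can compute in polynomial time existential Presburger formulae for a deterministic periodic temporal graph on $V=\{1,\dots,6,\top\}$ with the following properties. The vertex $\top$ is a sink. The unique play from vertex $1$ visits $1,\dots,6$, and it reaches $\top$ if and only if $\mathcal M$ accepts $\alpha$.
\end{lemma}
\begin{proof}
Encode the configurations of $\mathcal N$ on $\alpha$ as strings of length $s'=n^{O(1)}$. Let $a_\gamma$ be the initial configuration for $\gamma$. As before, assume a single accepting configuration $b'$ that is its own successor. Let $f_z$ be the successor function under the oracle for $z$.

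Let $P$ be the concatenation of the programs $P_{s'}(\gamma,a_\gamma,b')$, built on the points $1,\dots,6$, over all forty $3$-cycles $\gamma$. The program $P$ does not depend on $z$. Each $\pi_z$ is a $3$-cycle or the identity, so by Lemmas~\ref{lem:program}(1) and~\ref{lem:inner} the value of $P$ under $f_z$ is $\pi_z$.

Divide time into blocks of length $M=|P|+7$, a number with polynomially many bits. The vertex $\top$ always moves to itself. In block $z$, which consists of the times $Mz+j$ with $0\le j<M$, the other vertices move as follows.
\begin{itemize}
\item Each of the first six steps applies the cycle $(1\,2\,3\,4\,5\,6)$.
\item The next $|P|$ steps apply the values under $f_z$ of the instructions of $P$.
\item The last step sends $6$ to $\top$ and fixes $1,\dots,5$.
\end{itemize}
The first six steps visit all of $1,\dots,6$ and return the token to where it was. Block $z$ thus applies $\pi_z$ and then absorbs the token if it is at $6$. By Lemma~\ref{lem:outer}, the play reaches $\top$ exactly if $\mathcal M$ accepts.

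It remains to define the edges by formulae. By Lemma~\ref{lem:program}(2), an instruction of $P$ can be computed from its index in polynomial time. One step of $\mathcal N$ makes at most one query, and this query is written in the current configuration. So from $j$ we can compute, in polynomial time, numbers $p_j\ge1$ and $r_j$ and maps $g_j,g'_j:V\to V$ such that the step at time $Mz+j$ applies $g_j$ if $z\bmod p_j=r_j$, and $g'_j$ otherwise. For steps without a query take $p_j=1$ and $r_j=0$. In particular the graph is periodic, with period $M\cdot\operatorname{lcm}_jp_j$.

Construct a polynomial-size Boolean circuit for the map $j\mapsto(p_j,r_j,g_j,g'_j)$. The formula for the edge $(u,v)$ at time $x$ existentially quantifies $z$ and $j$ with $x=Mz+j$ and $j<M$. It also quantifies a $0$/$1$-valued variable for each bit of $j$ and each gate of the circuit, and states that these variables have the correct values. Then $r_j$ is a linear term in them, and so is $p_j=\sum_i2^i\beta_i$, where the $\beta_i$ are output bits. With further quantified variables $r$, $q$ and $q_i$, the conjunct
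\[
z=r+\sum_i2^iq_i\ \land\ r<p_j\ \land\
\bigwedge_i\bigl((\beta_i=0\land q_i=0)\lor(\beta_i=1\land q_i=q)\bigr)
\]
says that $z=r+p_jq$ with $r<p_j$, that is, $r=z\bmod p_j$. The last conjunct is
\[
(r=r_j\land g_j(u)=v)\ \lor\ (r\ne r_j\land g'_j(u)=v),
\]
where the statements about $g_j$ and $g'_j$ are read off the output bits. The formula is existential, has polynomial size, and defines $E(u,v)$.
\qed
\end{proof}

\begin{theorem}\label{thm:presburger}
Solving Presburger games is \EXPSPACE-complete. Hardness holds on deterministic periodic graphs with seven vertices, for each of reachability, explorability, parity with two colours, and one-dimensional mean payoff. For every fixed bound on the number of quantified variables, and also on finite temporal graphs, solving Presburger games is \PSPACE-complete.
\end{theorem}
\begin{proof}
The upper bounds were derived after Lemma~\ref{lem:period}; note that $k\le L$. Hardness for \PSPACE\ holds for reachability on finite graphs with quantifier-free constraints \cite{ABT24}. Lemma~\ref{lem:hard} gives \EXPSPACE-hardness for reachability and explorability. For parity, colour $\top$ with $2$ and all other vertices with $1$. For mean payoff, give weight $0$ to the loop on $\top$ and weight $-1$ to all other edges.
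\qed
\end{proof}

\begin{remark}
By the space hierarchy theorem, these games cannot be solved in space polynomial in the length of the formulae alone. The \PSPACE\ upper bounds in \cite{ABT24,ABMT25} therefore need their assumption of an at most exponential period or horizon, even with a single player.
\end{remark}

\section{Conclusion}
When the period of a temporal graph is given in binary, Emerson--Lei games have the same complexity as on static graphs. This remains true after adding conditions on the visited vertices and any number of mean-payoff constraints. Some restriction on how these constraints are combined is necessary, because arbitrary Boolean combinations of them are undecidable already on static graphs \cite{V15}.

When only existential Presburger formulae are given, the complexity rises to \EXPSPACE. The increase is due to the length of the period alone, since the hard instances have a constant number of vertices and offer no choices.

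We have not determined the least number of vertices needed for \EXPSPACE-hardness. Discounted payoffs are also left open. Their exact values can have exponentially many bits, so that even a single slice of values may be too large to store.

\begin{thebibliography}{99}

\bibitem{ABMT25}
Austin, P., Bose, S., Mazzocchi, N., Totzke, P.: Temporal explorability games. In: CONCUR. LIPIcs, vol.~348, article~7 (2025). arXiv:2412.16328

\bibitem{ABT24}
Austin, P., Bose, S., Totzke, P.: Parity games on temporal graphs. In: FoSSaCS (2024). arXiv:2310.12701

\bibitem{B89}
Barrington, D.A.: Bounded-width polynomial-size branching programs recognize exactly those languages in $\mathrm{NC}^1$. J. Comput. Syst. Sci. \textbf{38}(1), 150--164 (1989)

\bibitem{B56}
Blackwell, D.: An analog of the minimax theorem for vector payoffs. Pacific J. Math. \textbf{6}(1), 1--8 (1956)

\bibitem{CF91}
Cai, J.Y., Furst, M.: PSPACE survives constant-width bottlenecks. Int. J. Found. Comput. Sci. \textbf{2}(1), 67--76 (1991)

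\bibitem{CHJ05}
Chatterjee, K., Henzinger, T.A., Jurdzi\'nski, M.: Mean-payoff parity games. In: LICS (2005)

\bibitem{CV17}
Chatterjee, K., Velner, Y.: Hyperplane separation technique for multidimensional mean-payoff games. J. Comput. Syst. Sci. \textbf{88} (2017). arXiv:1210.3141

\bibitem{CDL01}
Chiu, A., Davida, G., Litow, B.: Division in logspace-uniform $\mathrm{NC}^1$. RAIRO Theor. Inform. Appl. \textbf{35}(3), 259--275 (2001)

\bibitem{EM79}
Ehrenfeucht, A., Mycielski, J.: Positional strategies for mean payoff games. Int. J. Game Theory \textbf{8}(2), 109--113 (1979)

\bibitem{EL87}
Emerson, E.A., Lei, C.L.: Modalities for model checking: branching time logic strikes back. Sci. Comput. Program. \textbf{8}(3), 275--306 (1987)

\bibitem{FS13}
Fearnley, J., Schewe, S.: Time and parallelizability results for parity games with bounded tree and DAG width. Log. Methods Comput. Sci. \textbf{9}(2) (2013)

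\bibitem{Games}
Fijalkow, N., et al.: Games on graphs: from logic and automata to algorithms. arXiv:2305.10546

\bibitem{FH10}
Fijalkow, N., Horn, F.: The surprizing complexity of generalized reachability games. arXiv:1010.2420

\bibitem{GHOW10}
G\"oller, S., Haase, C., Ouaknine, J., Worrell, J.: Model checking succinct and parametric one-counter automata. In: ICALP. LNCS, vol.~6199 (2010)

\bibitem{GL10}
G\"oller, S., Lohrey, M.: Branching-time model checking of one-counter processes. In: STACS, pp. 405--416 (2010)

\bibitem{H14}
Haase, C.: Subclasses of Presburger arithmetic and the weak EXP hierarchy. In: CSL-LICS (2014). arXiv:1401.5266

\bibitem{H18}
Haase, C.: A survival guide to Presburger arithmetic. ACM SIGLOG News \textbf{5}(3), 67--82 (2018)

\bibitem{HAB02}
Hesse, W., Allender, E., Barrington, D.A.M.: Uniform constant-depth threshold circuits for division and iterated multiplication. J. Comput. Syst. Sci. \textbf{65}(4), 695--716 (2002)

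\bibitem{HD05}
Hunter, P., Dawar, A.: Complexity bounds for regular games. In: MFCS (2005)

\bibitem{JPZ08}
Jurdzi\'nski, M., Paterson, M., Zwick, U.: A deterministic subexponential algorithm for solving parity games. SIAM J. Comput. \textbf{38}(4), 1519--1532 (2008)

\bibitem{M93}
McNaughton, R.: Infinite games played on finite graphs. Ann. Pure Appl. Logic \textbf{65}(2), 149--184 (1993)

\bibitem{M16}
Michail, O.: An introduction to temporal graphs: an algorithmic perspective. Internet Math. \textbf{12}(4), 239--280 (2016)

\bibitem{O26}
OpenAI: Mean-payoff parity games in quasipolynomial time. Preprint, \url{https://github.com/openai/math} (2026)

\bibitem{S86}
Schrijver, A.: Theory of Linear and Integer Programming. Wiley (1986)

\bibitem{V15}
Velner, Y.: Robust multidimensional mean-payoff games are undecidable. In: FoSSaCS (2015)

\bibitem{VCD15}
Velner, Y., Chatterjee, K., Doyen, L., Henzinger, T.A., Rabinovich, A., Raskin, J.F.: The complexity of multi-mean-payoff and multi-energy games. Inf. Comput. \textbf{241}, 177--196 (2015)

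\bibitem{Z98}
Zielonka, W.: Infinite games on finitely coloured graphs with applications to automata on infinite trees. Theor. Comput. Sci. \textbf{200}, 135--183 (1998)

\bibitem{ZP96}
Zwick, U., Paterson, M.: The complexity of mean payoff games on graphs. Theor. Comput. Sci. \textbf{158}, 343--359 (1996)

\end{thebibliography}
\end{document}
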